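\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Xo}{\mathsf{X}^{\circ}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\tX}{\widetilde{\mathsf{X}}}
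\newcommand{\tS}{\widetilde{\mathsf{S}}}
\newcommand{\tN}{\widetilde{\mathsf{N}}}
\newcommand{\tL}{\widetilde{\mathsf{L}}}
\newcommand{\hL}{\widehat{\mathsf{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\hom}{\widehat{\omega}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\img}{img}

\begin{document}

\title{A global Weinstein splitting theorem for singular Poisson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every normal compact K\"ahler Poisson space is a quasi-\'etale quotient of the product of a symplectic variety and another Poisson space, in such a way that the first factor accounts for all symplectic leaves of finite volume and finite fundamental group. The singularities are unrestricted, and the leaves may lie in the singular locus. The case of a compact leaf in a manifold is a theorem of Druel, Pereira, Pym and Touzet.
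\end{abstract}

\section{Introduction}

Near any of its points, a Poisson manifold is the product of a symplectic manifold and a Poisson manifold whose bracket vanishes at that point. This is Weinstein's splitting theorem~\cite{Weinstein}, and it remains true on singular complex spaces; see \cite{Kaledin} and \cite[Theorem A.1]{KaplanSchedler}. Druel, Pereira, Pym and Touzet \cite[Theorem 1.1]{DPPT} found a global counterpart on compact K\"ahler manifolds: if a compact symplectic leaf has finite fundamental group, then its universal cover is a factor of a finite \'etale cover of the manifold.

Many natural Poisson spaces, such as finite quotients and moduli spaces of semistable sheaves, are singular, and for them this statement is false. The singular locus of the symmetric square of a K3 surface is a simply connected compact leaf, but it is not a factor. In that example the leaf is a stratum of a larger symplectic variety. We will prove that, whatever the singularities, there is always a symplectic variety that splits off and contains the leaf in this way, up to a finite quotient.

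By a \defn{K\"ahler Poisson space} we mean a connected normal complex space that admits a K\"ahler form and carries a Poisson bracket on its structure sheaf. Its symplectic leaves are the orbits of the local Hamiltonian flows. A leaf $(\bL,\eta)$ of dimension $2\ell$ has \defn{finite volume} if $\int_\bL\eta^\ell\wedge\bar\eta^\ell<\infty$; every compact leaf has this property. A \defn{symplectic variety}~\cite{Beauville} is a normal space with a symplectic form on its smooth locus that extends holomorphically to a resolution. A finite surjective map is \defn{quasi-\'etale} if it is \'etale in codimension one.

\begin{theorem}\label{thm:main}
Let $(\X,\pi)$ be a compact K\"ahler Poisson space. Then there are a compact K\"ahler symplectic variety $\bS$ with no nonzero vector fields, a compact K\"ahler Poisson space $\Y$, a finite group $\Gamma$ acting on both by Poisson automorphisms, and a Poisson isomorphism
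\[
\X\cong(\bS\times\Y)/\Gamma
\]
with quasi-\'etale quotient map, such that the following holds. If $\bL\subset\X$ is any symplectic leaf of finite volume with finite fundamental group, then $\bL$ lies over a single point $[y]\in\Y/\Gamma$. This point is a zero of the Poisson structure of $\Y/\Gamma$, and $\bL$ is a symplectic leaf of the fibre $\bS/\Gamma_y$.
\end{theorem}

Here $\Gamma_y$ is the stabilizer of $y$. Note that a single decomposition serves for all leaves. When the leaf meets the smooth locus, the conclusion takes the form found in \cite{DPPT}.

\begin{corollary}\label{cor:smooth}
Suppose in addition that $\bL$ meets the smooth locus of $\X$. Then its universal cover $\tL$ is the complement of an analytic set of codimension at least two in a compact symplectic variety $\hL$, which does not depend on $\bL$, and there is a quasi-\'etale Poisson morphism $\hL\times\Y\to\X$. If $\bL$ is compact, then $\hL=\tL$. If $\X$ is smooth, then $\bL$ is automatically compact and the morphism is \'etale.
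\end{corollary}

The examples in Section~\ref{sec:global} show that neither hypothesis on $\bL$ can be dropped, that ``quasi-\'etale'' cannot be replaced by ``\'etale'', and that the corollary fails for leaves in the singular locus.

To our knowledge, the work that followed \cite{DPPT} concerns manifolds only. In \cite{DPPT2} the same authors conjecture that a leaf of minimal dimension always splits off from a possibly infinite cover, and they prove this for projective manifolds of dimension at most five. A proof of the two-summand case of Beauville's conjecture on split tangent bundles appears in the recent preprint \cite{OpenAI}; together with \cite[Theorem 1.2]{DPPT}, it splits the universal cover of a manifold along any compact leaf. We use neither result, and we do not prove a singular version of the conjecture of \cite{DPPT2}: our theorem is about finite covers. On the singular side, the closest result is the Beauville--Bogomolov decomposition of klt spaces with trivial canonical class \cite{Druel,GGK,HP,BGL}, which covers the case in which $\X$ is itself a symplectic variety.

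The proof has two steps. The first uses the subcalibrations of Frejlich and M\u{a}rcu\c{t}, as in \cite{DPPT}. We call a two-form $\sigma$ on the smooth locus $\Xo\subset\X$ an \defn{admissible subcalibration} if it extends holomorphically to a resolution and satisfies $\sigma^\flat\pi^\sharp\sigma^\flat=\sigma^\flat$. The image of the idempotent $\pi^\sharp\sigma^\flat$ is then a summand of the tangent sheaf, which we call a \defn{symplectic summand}.

\begin{theorem}\label{thm:tangent}
Let $(\X,\pi)$ be a compact K\"ahler Poisson space. There are decompositions $\cT_\X=\cE\oplus\cA\oplus\cG$ and $\pi=\pi_\cE+\pi_\cA+\pi_\cG$, in which $\cE$ and $\cA$ are symplectic summands, such that:
\begin{enumerate}
\item $\pi_\cG$ vanishes at every point of every leaf of finite volume;
\item $\cA$ has a holomorphic connection over $\Xo$;
\item the foliation $\cE$ is induced by a meromorphic map, and $\bH^0(\Xo,\Sym^d\cE)=0$ for all $d>0$.
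\end{enumerate}
\end{theorem}

This is proved in Sections~\ref{sec:subcal} and~\ref{sec:holonomy}. Differential forms on an arbitrary normal space need not be closed or extend to a resolution, so we first show that those which do extend are preserved by contraction with polyvector fields. We then follow the holonomy strategy of \cite{Druel,GGK,HP}, relying on Chen's Hermite--Einstein metrics \cite{Chen} and on the algebraicity criteria of Ou \cite{Ou} and Cao--P\u{a}un \cite{CP}.

The second step, in Section~\ref{sec:product}, replaces the Reeb stability argument of \cite{DPPT}, which needs a regular foliation, by a compactness theorem for Poisson maps.

\begin{theorem}\label{thm:product}
Let $\cE$ be a symplectic summand that satisfies condition 3 of Theorem~\ref{thm:tangent}. Then there is a Poisson isomorphism $\X\cong(\bS\times\Y)/\Gamma$ with quasi-\'etale quotient map, with $\bS$, $\Y$ and $\Gamma$ as in the first sentence of Theorem~\ref{thm:main}, under which $\cE$ corresponds to $\cT_\bS$ and the kernel of the subcalibration corresponds to $\cT_\Y$.
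\end{theorem}

Theorem~\ref{thm:tangent} also extends \cite[Corollary 1.7]{DPPT} to singular spaces, since the absence of two-forms forces $\cE=\cA=0$.

\begin{corollary}
If a resolution of a compact K\"ahler Poisson space has $h^{2,0}=0$, then every symplectic leaf of finite volume is a point.
\end{corollary}

\section{Subcalibrations of K\"ahler Poisson spaces}\label{sec:subcal}

From now on, $\X$ is a connected normal compact complex space of dimension $n$ with K\"ahler form $\omega$. We write $z_1,\dots,z_N$ for the coordinates of a local embedding. By normality, holomorphic and plurisubharmonic (psh) functions extend across analytic sets of codimension two. In particular, a polyvector field on $\Xo$ is the same as a multiderivation of $\cO_\X$. We recall that vector fields on $\X$ have local flows, and that a space which is finite over a compact K\"ahler space is K\"ahler~\cite{Varouchas}. The letter $C$ denotes various constants.

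\subsection{Admissible forms}

Let $r:\tX\to\X$ be the functorial resolution~\cite{BM}. It is a composition of blowups whose centres are preserved by local automorphisms, so local vector fields lift to $\tX$. The preimage $\mathsf D$ of the singular locus is a normal crossings divisor, and is the support of an effective divisor whose negative is $r$-ample. Hence there is a smooth function $\psi\le-1$ on $\Xo$, with logarithmic poles along all components of $\mathsf D$, such that $\tom=\omega+\ddb\psi$ is a K\"ahler form on $\tX$. Put
\[
\varphi=\tfrac12\bigl(\psi-\log|\psi|\bigr),\qquad \hom=\omega+\ddb\varphi .
\]
Then $2\hom\ge\tom+i\partial\log|\psi|\wedge\dbar\log|\psi|$, so $\hom$ is a complete K\"ahler metric on $\Xo$ that dominates multiples of $\tom$ and $\omega$.

Let $\Lambda$ be a Hermitian flat line bundle on $\Xo$, with arbitrary monodromy near the singularities. If $s$ is a section of $\Lambda$ over $\U\cap\Xo$, with $\U\subset\X$ open, then $\log|s|$ is psh, so $s$ is locally bounded on $\U$. It follows that every holomorphic $\Lambda$-valued polyvector field is bounded with respect to $\omega$.

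\begin{definition}
A holomorphic $\Lambda$-valued form on $\Xo$ is \defn{admissible} if it is square-integrable for $\hom$.
\end{definition}

The next lemma is a compact, twisted variant of the extension criterion of Kebekus and Schnell \cite[Theorem 1.1]{KS}.

\begin{lemma}\label{lem:adm}
Admissible forms are closed. Conversely, if $\mu$ is a holomorphic $\Lambda$-valued $p$-form such that $\mu$ and $\dd\mu$ are square-integrable for $\omega$, then $\mu$ is admissible.
\end{lemma}

\begin{proof}
We may assume $p<n$. For any K\"ahler metric and any compactly supported Lipschitz function $\chi$, Stokes' theorem applied to the product of $\chi^2\mu\wedge\overline{\dd\mu}$ with a power of the K\"ahler form gives
\begin{equation}\label{eq:cacc}
\|\chi\,\dd\mu\|\le C\|\partial\chi\wedge\mu\|.
\end{equation}
The first claim follows because $\hom$ is complete.

For the second, take norms with respect to $\omega$, and set $T=i^{p^2}\mu\wedge\bar\mu$. Then $\ddb T\wedge\omega^{n-p-1}$ is a positive multiple of $|\dd\mu|^2\omega^n$. Pair it with the compactly supported function $\frac12\max(\psi+R,0)^2$ and integrate by parts. Since $\ddb\psi\ge-\omega$, we get
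\[
\int_{\psi>-R}|\partial\psi\wedge\mu|^2\,\omega^n\le C\bigl(R^2\|\dd\mu\|^2+R\|\mu\|^2\bigr).
\]
Thus the integrals of $|\partial\psi\wedge\mu|^2/\psi^2$ over the shells $e^j\le|\psi|<e^{j+1}$ are uniformly bounded. For $\chi_m=\max(1-\frac1m\log|\psi|,0)$ this gives $\|\partial\chi_m\wedge\mu\|^2\le C/m$. By \eqref{eq:cacc}, $\dd\mu=0$.

Now let $\kappa$ be a smooth convex function with $\kappa(t)=0$ for $t\le-1$ and $\kappa(t)=t$ for $t\ge1$. The forms $\omega_j=\omega+\ddb\kappa(\varphi+j)$ are semipositive and converge pointwise to $\hom$. As $T$ is closed and $\kappa(\varphi+j)$ has compact support, $\int T\wedge\omega_j^{n-p}=\int T\wedge\omega^{n-p}$. Fatou's lemma gives $\int T\wedge\hom^{n-p}<\infty$.
\end{proof}

Taking $\mu=1$, we see that $\hom$ has finite volume. Moreover, the admissible forms with trivial coefficients are exactly the holomorphic forms on $\tX$.

\begin{lemma}\label{lem:lie}
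Let $\xi$ be a holomorphic $\Lambda$-valued vector field and $\Omega$ a square-integrable holomorphic $n$-form on $\U\cap\Xo$, where $\U$ is a neighbourhood of $x_0\in\X$. Then the Lie derivative $L_\xi\Omega$ is square-integrable near $x_0$.
\end{lemma}

\begin{proof}
The iterated derivative $\xi^mz_i$ is a section of $\Lambda^m$. By Cauchy's estimates for the flow, $\sup_{m\ge1,\,i}\frac1m\log(|\xi^mz_i|/m!)$ is locally bounded above on $\U\cap\Xo$. Its upper semicontinuous regularization is psh, hence bounded above near $x_0$. So there are a neighbourhood $\U'$ of $x_0$ and $t_0>0$ such that the series
\[
g_t(x)=\sum_{m\ge0}\frac{t^m(\xi^mz)(x)}{m!},\qquad x\in\U'\cap\Xo,\quad t\in\Lambda_x^\vee,\quad|t|<t_0,
\]
converges to a point of $\U$. For fixed $x$, we have $g_t(x)\in\Xo$ except for a discrete set of $t$. Away from that set, $J(x,t)=(g_t^*\Omega)_x$ is holomorphic in $t$; here $t$ is extended to a flat local section. Its derivative at $t=0$ is $(L_\xi\Omega)_x$.

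Let $P$ be the unit circle bundle of $\Lambda^\vee$, with the measure $|\Omega|^2\otimes\dd\theta$. The horizontal lifts of the vectors $e\,\xi(x)$, for $(x,e)\in P$, form a real vector field on $P$. For $0<s<t_0$, its time $s$ flow is defined at almost every $(x,e)$ over $\U'$, is injective, and sends $(x,e)$ to a point over $g_{se}(x)$. Changing variables, we find
\[
\int_{\U'\cap\Xo}\int_{|e|=1}|J(x,se)|^2\,\dd\theta\le C\int_{\U\cap\Xo}|\Omega|^2
\]
uniformly in $s$. Integrating in $s$, we see that for almost every $x$ the function $J(x,\cdot)$ is square-integrable, hence holomorphic, on the whole disc. Its derivative at the origin is bounded by its $L^2$ norm, and the lemma follows.
\end{proof}

We will use the following pointwise identities for an $a$-vector $v$ of type $(a,0)$ and a $(q,0)$-form $\nu$, with $q\ge a$. If $\gamma$ has holomorphic degree $n-q+a$, then
\begin{equation}\label{eq:adj}
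\iota_v\nu\wedge\gamma=\pm\,\nu\wedge\iota_v\gamma,
\end{equation}
as one sees for decomposable $v$ by moving one vector at a time. In particular, there is a constant $c\neq0$ such that
\begin{equation}\label{eq:lef}
\iota_v\nu\wedge\omega^{n-q+a}=c\;\iota_v\omega^a\wedge\nu\wedge\omega^{n-q}.
\end{equation}

\begin{proposition}\label{prop:contract}
If $\nu$ is a holomorphic $q$-form on $\tX$ and $v$ is a holomorphic $\Lambda$-valued $a$-vector on $\Xo$, then $\iota_v\nu$ is admissible.
\end{proposition}

\begin{proof}
Since $v$ is bounded, $\iota_v\nu$ is square-integrable for $\omega$. By Lemma~\ref{lem:adm}, it suffices to show that the $n$-forms $\dd(\iota_v\nu\wedge\dd z_J)$, with $|J|=n-q+a-1$, are locally square-integrable on $\X$. Apply \eqref{eq:adj} to $\gamma=\dd z_J\wedge\lambda$, with $\lambda$ an arbitrary one-form. This shows that $\iota_v\nu\wedge\dd z_J$ is a linear combination, with constant coefficients, of the forms
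\[
s_I\,\nu\wedge\dd z_{J\setminus I}\quad(|I|=a),\qquad
\iota_{\xi_I}(\nu\wedge\dd z_{J\setminus I})\quad(|I|=a-1),
\]
where $s_I=v(\dd z_I)$ and $\xi_I=v(\dd z_I,-)$. The function $|s_I|^2$ is psh and locally bounded on $\tX$, so its Laplacian has locally finite mass. Thus $\dd s_I$ is locally square-integrable on $\tX$, which handles the forms of the first kind. Those of the second kind are handled by Lemma~\ref{lem:lie} and Cartan's formula.
\end{proof}

The following duality argument adapts those of \cite[Theorem 5.6]{LPT} and \cite[Section 3]{DPPT2} to the complete metric $\hom$.

\begin{lemma}\label{lem:dual}
Let $v$ be a holomorphic $\Lambda$-valued $a$-vector. Suppose that $\int\iota_v\omega^a\wedge\Xi\ne0$ for some $\dbar$-closed $\Lambda^\vee$-valued $(n,n-a)$-form $\Xi$ that is square-integrable for $\hom$. Then there is an admissible $\Lambda^\vee$-valued $a$-form $\tau$ with $\langle v,\tau\rangle=1$. The hypothesis holds whenever $\iota_v\nu\neq0$ for some holomorphic form $\nu$ on $\tX$.
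\end{lemma}

\begin{proof}
The $(0,a)$-form $\beta=\iota_v\omega^a$ is $\dbar$-closed and bounded for $\omega$, hence square-integrable for $\hom$. By completeness, $\beta$ is the sum of a harmonic form $\gamma$ and an $L^2$ limit of forms $\dbar u_j$ with $u_j$ compactly supported. So $\beta$ and $\gamma$ have the same pairing with any $\dbar$-closed $L^2$ form, and in particular $\gamma\ne0$. By the K\"ahler identities, $\tau=\bar\gamma$ is holomorphic, hence admissible. Therefore
\[
\int\beta\wedge\tau\wedge\omega^{n-a}=\int\gamma\wedge\bar\gamma\wedge\omega^{n-a}\ne0.
\]
By \eqref{eq:lef}, the left side is a multiple of $\int\langle v,\tau\rangle\,\omega^n$. The holomorphic function $\langle v,\tau\rangle$ is thus a nonzero constant, and we rescale $\tau$.

For the last statement, put $\mu=\iota_v\nu$ and $\Xi=\nu\wedge\omega^{n-q}\wedge\bar\mu$. This form is closed and square-integrable by Proposition~\ref{prop:contract}. By \eqref{eq:lef}, $\int\beta\wedge\Xi$ is a nonzero multiple of $\|\mu\|^2$.
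\end{proof}

\subsection{Leaves of finite volume}

We now fix a Poisson structure $\pi$ on $\X$, and write $H_f=\pi^\sharp\dd f$. Signs are chosen so that $\pi^\sharp\eta^\flat$ is the identity on a leaf $(\bL,\eta)$.

\begin{lemma}\label{lem:closure}
Let $(\bL,\eta)$ be a leaf of finite volume. Then $\overline\bL$ is an analytic subset of $\X$, its normalization $\N$ is a symplectic variety with form $\eta$, and $\N\setminus\bL$ is analytic of codimension at least two.
\end{lemma}

\begin{proof}
Let $\dim\bL=2\ell$, and let $\Z$ be the analytic set where $\pi$ has rank less than $2\ell$. In a Weinstein chart centred at a point of $\overline\bL\setminus\Z$, the leaf is a union of slices, all with the same Liouville volume. There are therefore finitely many of them, so $\bL$ is a closed submanifold of $\X\setminus\Z$. Since $\pi$ is bounded, $\omega^{2\ell}\le C\eta^\ell\wedge\bar\eta^\ell$ on $\bL$. By Bishop's extension theorem for analytic sets of finite volume~\cite{Bishop}, $\overline\bL$ is analytic.

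The form $\eta^\ell$ is square-integrable, so it extends holomorphically to a resolution of $\N$. Suppose that $\N\setminus\bL$ contains a divisor $\Delta$. Near a general point of $\Delta$, choose coordinates $f_1,\dots,f_{2\ell-1},t$ on $\N$, where $\Delta=\{t=0\}$ and the $f_i$ are pulled back from $\X$. The flow of $H_{f_i}$ lifts to $\N$ and preserves $\Delta$. So $\{f_i,f_j\}$ is holomorphic and $\{f_i,t\}$ is divisible by $t$. The Pfaffian of the bracket then vanishes along $\Delta$, and $\eta^\ell$ has a pole, which is a contradiction.

Hence $\eta$ and its inverse $\pi|_\bL$ extend to $\N_\reg$. Finally, $\eta$ is a multiple of the contraction of $\eta^\ell$ with $(\pi|_\bL)^{\ell-1}$, so it extends to a resolution by Proposition~\ref{prop:contract} applied to $\N$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $v$ be a bivector field on $\X$ that is tangent to a leaf $\bL$ of finite volume and does not vanish identically on it. Then $\langle v,\tau\rangle=1$ for some holomorphic two-form $\tau$ on $\tX$.
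\end{lemma}

\begin{proof}
In a local embedding, $\beta=\iota_v\omega^2$ is the restriction of a smooth ambient form. It therefore pulls back to smooth $\dbar$-closed forms on $\tX$ and on a K\"ahler resolution $\tN$ of $\N$. On $\bL$ the pullback is $\iota_{v|_\bL}(\omega|_\bL)^2$, because $v$ is tangent to $\bL$. The form $\mu=\iota_{v|_\bL}\eta^\ell$ is nonzero, and it is holomorphic on $\tN$ by Proposition~\ref{prop:contract}. By \eqref{eq:lef} on $\bL$, the integral $\int_{\tN}\beta\wedge\eta^\ell\wedge\bar\mu$ is a nonzero multiple of $\int_\bL\mu\wedge\bar\mu\wedge\omega^2\neq0$. So $[\beta]\ne0$ in $\bH^{0,2}(\tN)$.

Let $\W$ be a K\"ahler resolution of a component of $\tX\times_\X\tN$ that dominates $\tN$. A surjection of compact K\"ahler manifolds is injective on cohomology, so $[\beta]$ is nonzero on $\W$, and hence on $\tX$. Serre duality on $\tX$ now provides the form $\Xi$ required by Lemma~\ref{lem:dual}.
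\end{proof}

\subsection{Splitting the tangent sheaf}

Let $\sigma$ be an admissible subcalibration, and put $\theta=\pi^\sharp\sigma^\flat$. Then
\[
\cT_\X=\cF\oplus\cG,\qquad\cF=\img\theta,\qquad\cG=\ker\theta=\ker\sigma^\flat.
\]
Moreover $\pi=\pi_\cF+\pi_\cG$, where $\pi_\cF\in\wedge^2\cF$ is inverse to $\sigma|_\cF$ and $\pi_\cG\in\wedge^2\cG$. Since $\sigma$ is closed, the theorem of Frejlich and M\u{a}rcu\c{t} \cite[Theorem 2.6]{DPPT} applies on $\Xo$: the bivectors $\pi_\cF$ and $\pi_\cG$ are commuting Poisson structures, and $\cF$ and $\cG$ are involutive.

\begin{lemma}\label{lem:tangent}
Every local section of $\cF$ is tangent to every symplectic leaf of $\pi$, including the leaves in the singular locus. In particular, so are $\pi_\cF$ and $\pi_\cG$.
\end{lemma}

\begin{proof}
Let $\xi$ be a section of $\cF$ near $x$, and let $f$ be a function whose differential annihilates the tangent space of the leaf at $x$. This means that $H_f(x)=0$. We have $\xi(f)=(\theta\xi)(f)=\pm\sigma(\xi,H_f)$, and we must show that this function vanishes at $x$.

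When we blow up an invariant ideal $I$, a flow that fixes $x$ acts linearly on the fibre over $x$, which is a projective subvariety of $\PP(I_x/\mathfrak m_xI_x)$. By Borel's theorem it has a fixed point there. By induction on the blowups, the lift of $H_f$ to $\tX$ vanishes at some point over $x$. Since $\sigma$ and the lift of $\xi$ are holomorphic at that point, $\sigma(\xi,H_f)(x)=0$.
\end{proof}

For two-forms $\tau_1,\tau_2$ and a bivector $v$, the form $\iota_v(\tau_1\wedge\tau_2)-\langle v,\tau_1\rangle\tau_2-\langle v,\tau_2\rangle\tau_1$ corresponds, up to sign, to the map
\begin{equation}\label{eq:triple}
\tau_1^\flat v^\sharp\tau_2^\flat+\tau_2^\flat v^\sharp\tau_1^\flat.
\end{equation}
By Proposition~\ref{prop:contract}, the admissible two-forms are closed under the operation \eqref{eq:triple}, for any bivector field $v$ on $\X$.

\begin{proposition}\label{prop:max}
If $\sigma$ has maximal rank among admissible subcalibrations, then $\pi_\cG$ vanishes along every leaf of finite volume.
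\end{proposition}

\begin{proof}
Otherwise, Lemmas~\ref{lem:tangent} and~\ref{lem:detect} give an admissible two-form $\tau$ with $\langle\pi_\cG,\tau\rangle=1$. The operator $\tau^\flat\mapsto\tau^\flat\theta+\theta^\vee\tau^\flat$ is an instance of \eqref{eq:triple}. It acts on $\wedge^2\cG^\vee$, $\cF^\vee\otimes\cG^\vee$ and $\wedge^2\cF^\vee$ by $0$, $1$ and $2$. So the components of $\tau$ are admissible, and we may assume $\tau\in\wedge^2\cG^\vee$.

The endomorphism $\vartheta=\pi^\sharp\tau^\flat$ has constant characteristic polynomial and nonzero trace. Choose a polynomial $Q$ such that $Q(\vartheta)$ is zero on the generalized kernel of $\vartheta$ and is inverse to $\vartheta$ on the other generalized eigenspaces. By \eqref{eq:triple} and induction, all the forms $\tau^\flat\vartheta^j$ are admissible. Hence $\tau^\flat Q(\vartheta)$ is a nonzero admissible subcalibration lying in $\wedge^2\cG^\vee$. Adding it to $\sigma$ gives one of larger rank, a contradiction.
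\end{proof}

\section{Holonomy of a symplectic summand}\label{sec:holonomy}

In this section, $\sigma$ is an admissible subcalibration and $\cF$ is its symplectic summand, of rank $2k$. Degrees of sheaves are computed on $\tX$, against $r^*\omega^{n-1}$. Since $\sigma^k$ trivializes $\det\cF^\vee$ over $\Xo$, we have $\deg\cF=0$.

\subsection{Hermite--Einstein metrics}

\begin{proposition}\label{prop:poly}
The sheaf $\cF$ is polystable.
\end{proposition}

\begin{proof}
Let $\cB\subset\cF$ be saturated of rank $a>0$, and let $\widetilde\cB\subset\widetilde\cF\subset\cT_{\tX}$ be the saturated extensions. We claim that $\det\widetilde\cB^\vee$ is pseudoeffective. If not, $\widetilde\cB$ has positive degree against some movable class, that is, a class in the dual of the pseudoeffective cone. The maximal destabilizing subsheaf of $\widetilde\cF$ for this class has positive slope. It is involutive by Miyaoka's argument, since slopes add under tensor products (see \cite{Ou,CP} for the slope theory of movable classes on K\"ahler manifolds). By \cite[Corollary 1.5]{CP}, a foliation on a compact K\"ahler manifold with positive minimal slope for a movable class is induced by a meromorphic map with rationally connected general fibres. Such fibres carry no holomorphic one-forms or two-forms, so they are tangent to the kernel of the holomorphic form $\sigma$. This is impossible, as $\sigma$ is nondegenerate on $\cF$.

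The claim gives $\deg\cB\le0$. If equality holds, a positive curvature current of $\det\widetilde\cB^\vee$ has no mass on $\Xo$, so $\Lambda=\det\cB^\vee|_{\Xo}$ is Hermitian flat. The inclusion of $\cB$ defines a $\Lambda$-valued $a$-vector $v$ with $\iota_v\sigma^k\ne0$. Lemma~\ref{lem:dual} gives $\tau$ with $\langle v,\tau\rangle=1$. Then $v$ has no zeros on $\Xo$, and $\xi\mapsto\pm\iota_{\iota_\xi\tau}v$ is a projection onto $\cB$. Thus every saturated subsheaf of degree zero is a direct summand.
\end{proof}

By Chen's theorem \cite[Theorem 1.1]{Chen} (see also \cite[Theorem 1.2]{CGNPPW}), a stable reflexive sheaf on a normal compact K\"ahler space has a Hermite--Einstein metric, defined where the space is smooth and the sheaf is locally free, for which local sections have locally bounded norm. We therefore obtain a metric $h$ on $\cF|_{\Xo}$ with this boundedness property, whose curvature satisfies $\Theta\wedge\omega^{n-1}=0$.

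The Jacobian of $r$ degenerates only along $\mathsf D$, so $|\sigma|_\omega\le e^{C|\psi|}$. As $e=\pi_\cF^\sharp\sigma^\flat e$ for $e\in\cF$, we can write, locally uniformly on $\X$,
\begin{equation}\label{eq:generate}
e=\sum_ia_i\,\pi_\cF^\sharp(\dd z_i)\qquad\text{with}\qquad|a_i|\le e^{C|\psi|}|e|_\omega .
\end{equation}
In particular $|e|_h\le e^{C|\psi|}|e|_\omega$.

We need a Liouville theorem. Let $\mathcal V$ be a Hermitian holomorphic bundle of rank $m$ on $\Xo$ with $\Theta\wedge\omega^{n-1}=0$, and let $P$ be its bundle of lines. The form $\Omega=\ddb\log|\cdot|$ on $P$ is the sum of a fibrewise Fubini--Study form $\Omega_{\rm v}$ and a horizontal curvature term with zero $\omega$-trace. So the closed form $\Psi=\Omega^{m-1}\wedge\omega^{n-1}$ equals $\Omega_{\rm v}^{m-1}\wedge\omega^{n-1}\ge0$, and $\Omega\wedge\Psi=0$.

\begin{lemma}\label{lem:liouville}
There is $\epsilon_0>0$ with the following property. If $u\in W^{1,2}_{\rm loc}(P)$ satisfies $0\le u\le Ce^{\epsilon_0|\psi|}$ and $\ddb u\wedge\Psi\ge0$, then the horizontal derivatives of $u$ vanish.
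\end{lemma}

\begin{proof}
Choose $\epsilon_0$ so that $e^{2\epsilon_0|\psi|}$ is integrable on $\tX$. The components of $\mathsf D$ have images of dimension at most $n-2$, so the forms $r^*\dd z_J$ with $|J|=n-1$ restrict to zero on them. Hence $\partial\psi\wedge r^*\dd z_J$ is bounded on $\tX$, and $i\partial\psi\wedge\dbar\psi\wedge\omega^{n-1}\le C\tom^n$. Let $\chi_R=\min(1,\max(\psi+R,0))$. Testing the differential inequality against $\chi_R^2u$ gives
\[
\int\chi_R^2\,i\partial u\wedge\dbar u\wedge\Psi\le4\int u^2\,i\partial\chi_R\wedge\dbar\chi_R\wedge\Psi\le C\int_{\psi\le1-R}e^{2\epsilon_0|\psi|}\,\tom^n .
\]
The right side tends to zero as $R\to\infty$.
\end{proof}

\begin{corollary}\label{cor:parallel}
The tensors $\pi_\cF$ and $\sigma|_\cF$ are parallel for $h$, and $|e|_h\ge e^{-C|\psi|}|e|_\omega$ for all $e\in\cF$.
\end{corollary}

\begin{proof}
By Bochner's formula, the Laplacian of $u=\log(1+|\pi_\cF|_h^2)$ is at least a positive multiple of $|\nabla\pi_\cF|_h^2/(1+|\pi_\cF|_h^2)^2$. Also $u\le C|\psi|$. Lemma~\ref{lem:liouville}, for the trivial line bundle, shows that $u$ is constant, so $\nabla\pi_\cF=0$. Now $|\pi_\cF^k|_h$ is constant while $|\pi_\cF^k|_\omega$ is bounded, so the determinant of $h$ relative to $\omega$ is bounded below. With the upper bound on $h$, this gives the lower bound.
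\end{proof}

\subsection{The affine summand}

We use the following observation of Bott. If $\cT_1\oplus\cT'$ is a holomorphic splitting of the tangent bundle of a manifold, with projection $p_1$ onto $\cT_1$, then $\nabla_\zeta s=p_1[\zeta,s]$ is a holomorphic partial connection on $\cT_1$ along $\cT'$. So $\cT_1$ has a holomorphic connection as soon as it has a holomorphic partial connection along itself.

Let $V$ be a fibre of $\cF|_{\Xo}$, and let $\bH\subset\mathsf U(V)$ be the closure of the holonomy group of $h$. It preserves $\sigma$. Let $\bH_0$ be its identity component, with complexified Lie algebra $\fh$. On the finite \'etale Galois cover $\X'\to\Xo$ with group $\bH/\bH_0$, the holonomy is dense in $\bH_0$. A decomposition $V=\bigoplus V_i$ into irreducible $\bH_0$-modules gives a parallel holomorphic decomposition $\cF=\bigoplus\cF_i$ over $\X'$.

Call $\cF_i$ \defn{affine} if it has a holomorphic connection on $\X'$. This property depends only on the isomorphism class of $V_i$, and is preserved by duality and by deck transformations. So the sum of the affine summands and the sum of the others descend to a parallel, $\sigma$-orthogonal decomposition
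\[
\cF=\cA\oplus\cE
\]
on $\Xo$, which extends to $\X$ by normality. Averaging over the deck group gives a holomorphic connection on $\cA|_{\Xo}$. Write $\pi_\cF=\pi_\cA+\pi_\cE$. By \eqref{eq:triple}, the forms $\sigma^\flat\pi_\cA^\sharp\sigma^\flat$ and $\sigma^\flat\pi_\cE^\sharp\sigma^\flat$ are admissible, so $\cA$ and $\cE$ are symplectic summands.

\begin{lemma}\label{lem:sp}
Let $\cF_1,\dots,\cF_m$ be the summands that are not affine. Then $\sigma$ is nondegenerate on each of them, and $\bH_0$ acts on $V_1\oplus\dots\oplus V_m$ through the full product of the compact symplectic groups of the $V_i$.
\end{lemma}

\begin{proof}
Fix $i\le m$. If $V_j$ were isomorphic to $V_i$ or $V_i^\vee$ for some $j\ne i$, then Bott's partial connection on $\cF_j$ along $\cF_i$ would make $\cF_i$ affine. So there is no such $j$. By Schur's lemma, $\sigma$ is nondegenerate on $V_i$, and the image $\fh_i$ of $\fh$ in $\mathfrak{gl}(V_i)$ is an irreducible subalgebra of $\fsp(V_i)$.

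Consider the skew-symmetrization map $\delta:V_i^\vee\otimes\fh_i\to\wedge^2V_i^\vee\otimes V_i$, whose kernel is the first prolongation of $\fh_i$. Suppose that $\delta$ is injective, and choose an $\bH_0$-invariant complement to its image. The Chern connection defines a reduction of $\cF_i$ to the complexification of the image of $\bH_0$. This reduction is holomorphic, because its horizontal and vertical tangent spaces are complex. So $\cF_i$ locally has holomorphic partial connections along itself that preserve the reduction. Changing such a connection by $b\in\cF_i^\vee\otimes\fh_i$ changes its torsion $\nabla_\xi\zeta-\nabla_\zeta\xi-p_i[\xi,\zeta]$ by $\delta b$. Hence exactly one of them has its torsion in the chosen complement. These glue, so $\cF_i$ is affine, a contradiction.

By the classification of Cartan and Kobayashi--Nagano \cite{KN}, an irreducible complex subalgebra of $\mathfrak{sl}(V_i)$ with nonzero first prolongation is $\mathfrak{sl}(V_i)$ or a symplectic Lie algebra of $V_i$. Thus $\fh_i=\fsp(V_i)$.

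As $\fh$ is reductive, each map $\fh\to\fsp(V_i)$ is the projection onto a simple ideal. All automorphisms of $\fsp(V_i)$ are inner, so if two of these ideals coincided, the corresponding modules would be isomorphic. The ideals are therefore distinct, and the lemma follows.
\end{proof}

\subsection{Algebraic integrability}

A \defn{weight} on $\cE$ is a psh function $\rho\not\equiv-\infty$ on the total space of $\cE|_{\Xo}$ such that $\rho(te)=\rho(e)+\log|t|$ for $t\in\CC$. The next result plays the role of the flatness criterion of H\"oring and Peternell \cite{HP}; for related criteria on K\"ahler spaces, see \cite{CDM}.

\begin{proposition}\label{prop:weight}
If $\cE\neq0$, then $\cE$ has no weight.
\end{proposition}

\begin{proof}
Let $\rho$ be a weight. The function $(x,a)\mapsto\rho\bigl(\sum a_i\pi_\cE^\sharp(\dd z_i)(x)\bigr)$ is psh, hence locally bounded above across the singular locus. By \eqref{eq:generate} and Corollary~\ref{cor:parallel}, the function $w=\rho-\log|\cdot|_h$ on the bundle of lines in $\cE$ satisfies $w\le C|\psi|$.

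Put $u=e^{\epsilon w}$ with $\epsilon>0$ small. Locally, $u$ is the product of a bounded psh function and a smooth one, so it lies in $W^{1,2}_{\rm loc}$. From $\ddb w\ge-\Omega$ we get $\ddb u\ge-\epsilon u\,\Omega$, and hence $\ddb u\wedge\Psi\ge0$. By Lemma~\ref{lem:liouville}, $u$ is invariant almost everywhere under the flows of horizontal lifts of vector fields. A psh function equals its essential upper limit at every point, so $\rho$ is invariant everywhere under parallel transport. By semicontinuity, its restriction to the base fibre is $\bH$-invariant.

We now work on $\X'$. By Lemma~\ref{lem:sp}, $\bH_0$ is transitive on products of spheres, so for nonzero vectors $e_i\in\cF_i$ we have
\[
\rho(e_1+\dots+e_m)=\Phi(\log|e_1|,\dots,\log|e_m|)
\]
with $\Phi$ independent of the base point. The function $\Phi$ is finite and convex, since $\rho$ is psh. Choose a point $t$ where $\Phi$ is differentiable, with gradient $(c_1,\dots,c_m)$. By homogeneity, $\sum c_i=1$.

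Let $x\in\X'$, and let $e_i\in\cF_{i,x}$ be any vectors with $\log|e_i|=t_i$. Extend them to holomorphic sections $s_i$ with $\nabla s_i(x)=0$. In coordinates $\zeta$ centred at $x$ we have $\log|s_i|-t_i=O(|\zeta|^2)$, so
\[
\rho\Bigl(\sum s_i\Bigr)=\Phi(t)+\sum c_i\bigl(\log|s_i|-t_i\bigr)+o(|\zeta|^2).
\]
The left side is psh, so the $(1,1)$-form $-\sum c_i\langle i\Theta e_i,e_i\rangle/|e_i|^2$ is semipositive. Its $\omega$-trace is zero, so it vanishes. Fix $i$ with $c_i\ne0$, and let $e_i$ vary on its sphere. We find that $\Theta$ acts on $\cF_i$ by scalars. These are zero, since $\Theta$ preserves $\sigma$. So the Chern connection of $\cF_i$ is flat, hence holomorphic, contrary to the definition of $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Take $\sigma$ of maximal rank, and decompose $\cF=\cE\oplus\cA$ as above. Statement 1 is Proposition~\ref{prop:max}, and statement 2 holds by construction. For statement 3, we may assume $\cE\neq0$. A nonzero section $s$ of $\Sym^d\cE\cong\Sym^d\cE^\vee$ would give the weight $\frac1d\log|s|$, so there is none.

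Let $\widetilde\cE$ be the foliation on $\tX$ that extends $\cE$. By Ou's criterion \cite[Theorem 1.4]{Ou}, either $\widetilde\cE$ is induced by a meromorphic map, or the tautological class on a resolution of $\PP(\widetilde\cE^\vee)$ becomes pseudoeffective after adding a combination of divisors whose images in $\tX$ have codimension at least two. In the second case, the resulting singular metric defines a weight on $\cE$ away from an analytic set of codimension two, and the weight extends across this set. Proposition~\ref{prop:weight} rules this out.
\end{proof}

\section{Product decompositions}\label{sec:product}

In this section we prove Theorem~\ref{thm:product}. We let $\sigma$ denote the subcalibration that defines $\cE$, and $2k$ the rank of $\cE$, which we may assume positive. Maps into $\X$ will be called Poisson if they are Poisson for $\pi_\cE$.

\subsection{The space of Poisson maps}

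\begin{lemma}\label{lem:family}
There are a compact K\"ahler symplectic variety $(\bS,\eta)$ of dimension $2k$ and a holomorphic family of Poisson maps $f_b:\bS\to\X$, indexed by a polydisc, whose images cover a nonempty open set. Each $f_b$ is the normalization of the closure of a leaf of $\cE|_{\Xo}$.
\end{lemma}

\begin{proof}
Let $\W$ be the normalized graph of a meromorphic map inducing $\cE$, and let $p:\W\to\B$ be the Stein factorization of its projection to the base. Choose a small polydisc $\Delta$ around a general point of $\B$. For $b\in\Delta$, the fibre $\W_b$ is normal and maps finitely and bimeromorphically onto the closure of a leaf of $\cE|_{\Xo}$. Moreover $p$ is a submersion on $\W_\reg$ over $\Delta$. The leaves in question have finite volume, since $\sigma$ is holomorphic on $\tX$. By Lemma~\ref{lem:closure} applied to $\pi_\cE$, the fibres $\W_b$ are symplectic varieties.

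The pullback of $\sigma$ to $\W_\reg$ is holomorphic and closed, and has rank at most $2k$. Over $\Delta$ it is nondegenerate along the fibres, so its kernel is complementary to them. The coordinate vector fields of $\Delta$ therefore lift to sections of this kernel. The lifts preserve $\sigma$, and they extend to $p^{-1}(\Delta)$ by normality. Since $p$ is proper, their flows give an isomorphism $p^{-1}(\Delta)\cong\bS\times\Delta$ that is symplectic on the fibres.
\end{proof}

Let $\tS\to\bS$ be the functorial resolution. Write $f_0$ for one of the maps $f_b$, and set $\omega_0=f_0^*\omega$, a semipositive form on $\tS$ with positive volume. By Douady's theorem \cite{Douady}, the holomorphic maps $\bS\to\X$ form a complex space, with the topology of uniform convergence. Let $\M$ be the reduced closed analytic subspace consisting of the Poisson maps $f$ such that $[f^*\omega]=[\omega_0]$ in $\bH^2(\tS,\mathbb R)$. It contains all the $f_b$.

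\begin{proposition}\label{prop:compact}
The space $\M$ is compact.
\end{proposition}

\begin{proof}
A map $f\in\M$ sends the $k$th power of $\eta^{-1}$ to $\pi_\cE^k$, which is bounded. Therefore
\[
(f^*\omega)^{2k}\le C\,\eta^k\wedge\bar\eta^k
\]
with $C$ independent of $f$, and the right side is smooth on $\tS$. Write $f^*\omega=\omega_0+\ddb u_f$ with $\sup u_f=0$. For a fixed semipositive form of positive volume on a compact K\"ahler manifold, an upper bound on the Monge--Amp\`ere density gives a uniform bound on the normalized potential; see \cite{EGZ} and \cite[Theorem 4.1]{BEGZ}. So the $u_f$ are uniformly bounded.

Suppose that $R_j=\sup_{\tS}|\dd f_j|\to\infty$ for some sequence in $\M$. Choose maps $\gamma_j$ from the unit disc to $\tS$, linear in one of finitely many charts and with uniformly bounded derivatives, such that $|(f_j\gamma_j)'(0)|\ge R_j/C$. The rescaled maps $t\mapsto f_j\gamma_j(t/R_j)$ have bounded derivatives, and a subsequence converges to a nonconstant map. Hence the integral of $(f_j\gamma_j)^*\omega$ over the disc of radius $1/R_j$ is bounded below by a positive constant. But these forms have uniformly bounded subharmonic potentials on the unit disc. By Jensen's formula the integral is at most $C/\log R_j$, a contradiction.

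So the maps in $\M$ are equicontinuous on $\tS$. By the Arzel\`a--Ascoli theorem, every sequence has a subsequence that converges uniformly on $\tS$, and therefore on $\bS$.
\end{proof}

Let $\M_0\subset\M$ be an irreducible component containing all the $f_b$, and let $\Y$ be its normalization. We write $f_y$ for the map corresponding to $y\in\Y$. Since $\M_0\times\M_0$ satisfies the descending chain condition on analytic subsets, evaluation at suitable finitely many points of $\bS$ is injective on $\M_0$. So $\Y$ is finite over a power of $\X$, and is K\"ahler. The evaluation map
\[
\phi:\bS\times\Y\to\X,\qquad\phi(s,y)=f_y(s),
\]
is surjective, because its image is analytic and contains an open set. At a point of $\bS_\reg\times\Y$ lying over $\Xo$, the Poisson condition shows that $\dd\phi$ maps $\cT_\bS$ isomorphically onto $\cE$.

\subsection{The evaluation map}

\begin{lemma}\label{lem:finite}
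We have $\bH^0(\bS,\cT_\bS)=0$, and $\phi$ is finite.
\end{lemma}

\begin{proof}
A nonzero vector field on $\bS$ gives a nonzero section of $\phi^*\cE$ over $\phi^{-1}(\Xo)$. It descends to the finite part of the Stein factorization of $\phi$. The product of its values on the $d$ sheets is a nonzero section of $\Sym^d\cE$ over $\Xo$, contrary to hypothesis. This proves the first claim. Since $\eta$ identifies vector fields with one-forms, it also shows that $b_1(\tS)=0$.

Let $\Z$ be an irreducible component of a fibre of $\phi$. Choose a connected compact K\"ahler manifold $\Z'$ and a map $(a,c):\Z'\to\tS\times\Y$ whose image in $\bS\times\Y$ is $\Z$. Define $F:\tS\times\Z'\to\X$ by $F(s,t)=f_{c(t)}(s)$. As $b_1(\tS)=0$, the K\"unneth formula gives $[F^*\omega]=[\omega_0]+\beta$. Here $\beta\in\bH^2(\Z',\mathbb R)$ is represented by the semipositive form $F(s,\cdot)^*\omega$, for any $s$. Since $F$ is constant on the graph of $a$, the semipositive form $a^*\omega_0+F(s,\cdot)^*\omega$ is exact on $\Z'$, and so it is zero. Thus $f_0\circ a$ is constant, and $F(s,\cdot)$ is constant for every $s$. As $f_0$ and $\Y\to\M_0$ are finite, $\Z$ is a point.
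\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:finite}, the open set of smooth points of $\bS\times\Y$ that lie over $\Xo$ has complement of codimension at least two. On this set, composing $\dd\phi$ with the projection onto $\cE\cong\cT_\bS$ gives a map $\cT_\Y\to\cT_\bS$. It extends to $\bS_\reg\times\Y_\reg$, and it vanishes because $\bS$ has no vector fields. So $\dd\phi(\cT_\Y)\subset\ker\sigma$.

In local product coordinates for the complementary foliations $\cE$ and $\ker\sigma$, we can therefore write $\phi(s,y)=(a(s),c(y))$, where $a$ is a local isomorphism and $c$ is finite. If $c(y)=c(y')$, then $f_y$ and $f_{y'}$ agree on an open set, so they are equal. Thus $c$ is generically injective, and hence a local isomorphism. This proves that $\phi$ is quasi-\'etale. By purity of the branch locus, it is \'etale over $\Xo$.

The pullback of $\pi$ is a Poisson structure on $\bS\times\Y$. It is the sum of $\eta^{-1}$ and a section of $\wedge^2\cT_\Y$. Since $\bS$ is compact, this section is pulled back from a Poisson structure $\pi_\Y$ on $\Y$.

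It remains to see that $\phi$ is Galois. Let $\Gamma$ be the group of symplectic automorphisms $\gamma$ of $\bS$ for which $f\mapsto f\circ\gamma^{-1}$ preserves $\M_0$. It acts on $\Y$, and its diagonal action on $\bS\times\Y$ is faithful and preserves $\phi$. So $\Gamma$ is finite and preserves $\pi_\Y$.

Let $x$ be a general point of the open set in Lemma~\ref{lem:family}. Write $x=\phi(s,y)$ with $f_y$ one of the $f_b$, and let $(s',y')$ be another point over $x$. By generality, $f_y$ and $f_{y'}$ are smooth points of $\M$. Both map $\bS$ finitely onto the closure of the leaf through $x$. They have the same degree, because both pull $\omega^{2k}$ back to a form of the same volume. So both are normalizations, and $f_{y'}=f_y\circ\gamma^{-1}$ for a symplectic automorphism $\gamma$ with $\gamma s=s'$. This $\gamma$ lifts to $\tS$ and fixes $[\omega_0]$, so it acts on $\M$. It sends $f_y$ to $f_{y'}$, so it preserves $\M_0$. Hence $\Gamma$ is transitive on $\phi^{-1}(x)$. The finite map $(\bS\times\Y)/\Gamma\to\X$ thus has degree one, and it is an isomorphism since $\X$ is normal.
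\end{proof}

\section{Global Weinstein splitting}\label{sec:global}

Fix a decomposition as in Theorem~\ref{thm:tangent}. The hypothesis on the fundamental group enters only in the following statement.

\begin{proposition}\label{prop:affine}
If $\bL$ is a leaf of finite volume with finite fundamental group, then $\pi_\cA$ vanishes along $\bL$.
\end{proposition}

\begin{proof}
Let $\N$ be as in Lemma~\ref{lem:closure}. The universal cover $\tL\to\bL$ extends to a quasi-\'etale cover $\hL\to\N$. Then $\hL$ is a compact K\"ahler symplectic variety with simply connected smooth locus. In particular it has canonical singularities and trivial canonical sheaf. The smooth locus of such a space carries a Ricci-flat K\"ahler metric for which every holomorphic tensor is parallel \cite[Theorem A]{CGGN}. A holomorphic one-form on $\hL_\reg$ is therefore closed, hence exact, hence zero. By the Berger--Simons theorem and the existence of a parallel symplectic form, the tangent bundle of $\hL_\reg$ splits as $\bigoplus\cT_i$ with holonomy $\prod\mathsf{Sp}(n_i)$.

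By Lemma~\ref{lem:tangent}, $\pi_\cA$ is tangent to $\bL$. Its restriction lifts to a parallel bivector on $\hL_\reg$. So it has constant rank, and its image $\cA_\bL$ pulls back to a sum of some of the $\cT_i$. Suppose that $\cT_1$ is one of them.

We first restrict the holomorphic connection $\nabla$ of $\cA|_{\Xo}$ to $\bL$, which may lie in the singular locus. In this paragraph, brackets and Hamiltonian vector fields refer to $\pi_\cA$. For local functions on $\X$, put
\[
B(f_1,f_2,f_3)=(\nabla_{H_{f_1}}H_{f_2})(f_3).
\]
This extends holomorphically over the singular locus. It is a derivation in $f_1$ and in $f_3$, while $B(f_1,f_2,f_3)-\{f_1,\{f_2,f_3\}\}$ is a derivation in $f_2$. Each of these derivations kills the local first integrals of $\cA$ on $\Xo$, so it is a section of $\cA$. By Lemma~\ref{lem:tangent} applied to $\pi_\cA$, it is tangent to every symplectic leaf $\Sigma$ of $\pi_\cA$. Hence $B|_\Sigma$ depends only on the restrictions $f_j|_\Sigma$. The displayed formula then defines an affine connection on $\Sigma$. Indeed, we may impose it for $f_1,f_2$ in a coordinate system, and it then holds for all $f_1,f_2$, because the difference of its two sides is a derivation in each. The leaves $\Sigma$ that meet $\bL$ are the leaves of $\cA_\bL$, and the Christoffel symbols are holomorphic on $\bL$. We thus obtain a holomorphic partial connection on $\cA_\bL$ along itself.

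Projecting to $\cT_1$ and using Bott's observation, we get a holomorphic connection on $\cT_1$ over $\tL$. It extends to $\hL_\reg$ by Hartogs' theorem. After averaging it with its adjoint, we may assume that it preserves the symplectic form. Its curvature is then a holomorphic, hence parallel, section of $\Omega^2\otimes\Sym^2\cT_1^\vee$. But the irreducible representation $\Sym^2\cT_1$ of $\prod\mathsf{Sp}(n_i)$ does not occur in $\wedge^2(\bigoplus\cT_i)$, so the curvature vanishes. As $\hL_\reg$ is simply connected, $\cT_1$ is trivial. This produces nonzero holomorphic one-forms, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:product} to the summand $\cE$ of Theorem~\ref{thm:tangent}. We obtain $\X\cong(\bS\times\Y)/\Gamma$, where $\pi_\cE$ is induced by the symplectic form of $\bS$ and $\pi_\cA+\pi_\cG$ is induced by $\pi_\Y$. Let $q:\X\to\Y/\Gamma$ be the projection.

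By Theorem~\ref{thm:tangent} and Proposition~\ref{prop:affine}, $\pi_\cA+\pi_\cG$ vanishes along $\bL$. So the Hamiltonian vector fields of $\pi$ and $\pi_\cE$ agree along $\bL$, and $\bL$ is a symplectic leaf of $\pi_\cE$. The Hamiltonian flows of $\pi_\cE$ preserve the fibres of $q$, so $\bL$ lies in a single reduced fibre $q^{-1}([y])\cong\bS/\Gamma_y$ and is one of its leaves. Finally, $q$ is a Poisson map for $\pi_\cA+\pi_\cG$, so the Poisson structure of $\Y/\Gamma$ vanishes at $[y]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Flows preserve the smooth locus, so $\bL\subset\Xo$, and $\bL$ is a leaf of $\cE|_{\Xo}$. Hence $f_y=\phi(\cdot,y)$ is a finite map from $\bS$ onto $\overline\bL$, and $\bL=\overline\bL\cap\Xo$. Since $\phi$ is \'etale over $\Xo$, the map $f_y^{-1}(\bL)\to\bL$ is a finite \'etale cover. By Lemma~\ref{lem:closure}, the complement of $f_y^{-1}(\bL)$ in $\bS$ has codimension at least two. So $\tL\to f_y^{-1}(\bL)$ extends to a quasi-\'etale cover $\hL\to\bS$. This is the extension of the universal cover of $\bS_\reg$, so it does not depend on $\bL$. The required morphism is $\hL\times\Y\to\bS\times\Y\to\X$. If $\bL$ is compact, then $f_y^{-1}(\bL)=\bS$ and $\hL=\tL$. If $\X$ is smooth, then $\bL=\overline\bL$, and the morphism is \'etale by purity.
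\end{proof}

We end with examples showing that the statements are sharp. In them, $\K$ is a K3 surface with a symplectic form.

\begin{example}
The cover cannot be taken \'etale, even for a compact leaf in the smooth locus. Suppose that $\K$ has a symplectic involution, and let $\X$ be the quotient of $\K\times\PP^1$ by its product with $t\mapsto-t$. Give $\X$ the Poisson structure induced by $\K$. The general leaf is $\K$, and $\X$ has sixteen singular points. The product of $\K$ with a normal curve is smooth, so it is not an \'etale cover of $\X$. The smooth loci of the two special fibres are noncompact leaves of finite volume, with fundamental group of order two.
\end{example}

\begin{example}
A leaf in the singular locus need not be a factor. Let $\X$ be the symmetric square of $\K$, and let $\bL\cong\K$ be its singular locus. The connected quasi-\'etale covers of $\X$ are $\X$ and $\K\times\K$. The first is not a Poisson product with a factor $\bL$, since its space of two-forms is one-dimensional. In the second, the preimage of $\bL$ is the diagonal, which has self-intersection $24$ and so is not a slice of any product decomposition. Here Theorem~\ref{thm:main} holds with $\bS=\X$.
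\end{example}

\begin{example}
Both hypotheses on the leaf are needed. The bivector $\partial_x\wedge\partial_y$ extends to $\PP^2$ and has the simply connected leaf $\CC^2$, of infinite volume, although $\PP^2$ admits no decomposition with $\dim\bS>0$. For compact leaves with infinite fundamental group, see the flat $\PP^2$-bundles over symplectic tori in \cite[Example 4.3]{DPPT}.
\end{example}

\end{document}
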